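# On two asymptotic invariants of quasilength: content and size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I=(x_1,\dots,x_d)$ be an ideal of a commutative ring $R$, and let $\mathcal L_I$ be the quasilength of Hochster and Huneke. We show that the content $\lim \mathcal L_I(R/(x_1^t,\dots,x_d^t))/t^d$ equals $\lim d!\,\mathcal L_I(R/I^t)/t^d$. It therefore does not depend on the $d$ generators chosen, in any characteristic. Over Noetherian rings we prove that the content is attained at a maximal ideal and is unchanged by faithfully flat extension. In prime characteristic we prove the same for the size of an ideal, which answers in that characteristic two questions of Jiang on localization and completion.

## 1. Introduction

Let $R$ be a commutative ring and $I=(x_1,\dots,x_d)$ a proper ideal. Let $N$ be a finitely generated module killed by a power of $I$. Its *quasilength* $\mathcal L_I(N)$ is the least number of factors in a filtration of $N$ by quotients of $R/I$ (cf. [H-H]). Put $I_t=(x_1^t,\dots,x_d^t)$. The *content* of a finitely generated module $M$ is

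$$h_{\underline x}(M)=\lim_{t\to\infty}\frac{\mathcal L_I(M/I_tM)}{t^d}.$$

The *size* of $I$, introduced in [J], is

$$\operatorname{size}(I)=\inf\{s\ge 0 \mid \mathcal L_I(R/I^t)=O(t^s)\}.$$

Quasilength is not additive, even on direct sums (cf. [H-Z], [J]). The usual arguments of multiplicity theory therefore do not apply to these numbers.

We study the content first. The following is known.

**Theorem 1.1** (Hochster–Huneke, [H-H], Th. 3.8 and 3.9). *Whether $h_{\underline x}(R)=1$ does not depend on the choice of the $d$ generators of $I$. If $R$ has prime characteristic, then $h_{\underline x}(R)$ is $0$ or $1$.*

So the content of $R$ is independent of the generators in prime characteristic. In general this question, which goes back to [H-H], is recorded as open in the introduction of [J]. We answer it by an analogue of Lech's limit formula for multiplicities [Le].

**Theorem 1.2.** *For every commutative ring $R$ and every finitely generated $R$-module $M$,*

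$$h_{\underline x}(M)=\lim_{t\to\infty}\frac{d!\,\mathcal L_I(M/I^tM)}{t^d}.$$

*In particular, this limit exists and $h_{\underline x}(M)$ depends only on $M$, $I$ and $d$.*

Any base change can only lower the content. We also obtain inequalities in the other direction.

**Theorem 1.3.** *Let $R$ be Noetherian, $M$ finitely generated and $d\ge2$.*

1. *There is a maximal ideal $\mathfrak m$ such that $h_{\underline x}(M)=h_{\underline x}(M_{\mathfrak m})$, the latter computed over $R_{\mathfrak m}$.*
2. *If $R\to R'$ is faithfully flat and $R'$ is Noetherian, then $h_{\underline x}(M)=h_{\underline x}(R'\otimes_RM)$, the latter computed over $R'$.*

We then turn to the size. Jiang shows that it depends only on the radical of $I$. He also shows that in a Noetherian ring it lies between the superheight and the arithmetic rank. He asks whether it is preserved by localization at some maximal ideal, and whether it is preserved by completion ([J], Question 4.1 (2) and (3)).

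**Theorem 1.4.** *Let $R$ be a Noetherian ring of prime characteristic.*

1. *The function $\mathfrak p\mapsto\operatorname{size}(IR_{\mathfrak p})$ is upper semicontinuous on $V(I)$. Its maximum is $\operatorname{size}(I)$ and is attained at a maximal ideal.*
2. *If $R\to R'$ is faithfully flat and $R'$ is Noetherian, then $\operatorname{size}(IR')=\operatorname{size}(I)$. In particular, completing a local ring does not change the size.*

No excellence hypothesis is needed. We do not settle Jiang's two questions outside prime characteristic. Nor do we treat the second, smaller content defined in [H-H].

The proofs filter many copies of a module at once. This leads to the following notion.

**Definition 1.5.** The *stable quasilength* of $N$ is

$$\Lambda_I(N)=\inf_{g\ge1}\frac{\mathcal L_I(N^g)}{g},$$

where $N^g$ is the direct sum of $g$ copies of $N$.

Section 2 fixes notation. Section 3 shows that $\Lambda_I$ is a maximum of additive functions, and Section 4 deduces Theorem 1.2. Section 5 proves a local–global principle and flat descent for $\Lambda_I$, hence Theorem 1.3. Section 6 proves Theorem 1.4 and also treats module-finite extensions, in any characteristic.

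The additive functions we use are the Sylvester module rank functions of Malcolmson and Schofield [Ma], [S], restricted to $I$-power torsion modules. Their relative version is due to Li [Li]. Producing rank functions by the Hahn–Banach theorem is a classical idea (cf. [G-H], [Hu-Li]), and a duality of the same kind governs amortized circuit complexity [R-Z]. The induction on dimension in Lemma 6.1 follows Forster [F].

## 2. Recollections and notation

Let $\mathcal C$ be the class of finitely generated $R$-modules killed by a power of $I$. We usually omit the index $I$. After a base change, invariants are taken over the new ring with respect to the extended ideal.

A *$(g,n)$-filtration* of $N\in\mathcal C$ is a filtration with $n$ factors, each a quotient of $(R/I)^g$. Zero factors are allowed. Such a filtration exists exactly when $N$ has generators $u_{ij}$ ($1\le i\le n$, $1\le j\le g$) with

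$$Iu_{ij}\subset\sum_{i'<i,\ j'}Ru_{i'j'}.\tag{$*$}$$

Its existence passes to quotients and is preserved by every base change. It implies $\mathcal L(N)\le gn$, and it gives a $(gk,n)$-filtration of $N^k$ for every $k$.

For an exact sequence $N'\to N\to N''\to0$ in $\mathcal C$ we have

$$\mathcal L(N'')\le\mathcal L(N)\le\mathcal L(N')+\mathcal L(N'').$$

By subadditivity, $\Lambda(N)=\lim_g\mathcal L(N^g)/g$. Hence $\Lambda$ satisfies the same two inequalities, does not increase under base change, and satisfies $\Lambda(N^k)=k\Lambda(N)$.

**Lemma 2.1.** *Let $W\subset R$ be multiplicative and $N\in\mathcal C$. If $W^{-1}N$ has a $(g,n)$-filtration over $W^{-1}R$, then some submodule $N'\subset N$ with $W^{-1}(N/N')=0$ has a $(g,n)$-filtration over $R$.*

*Proof:* Choose $u_{ij}\in N$ that generate $W^{-1}N$ and satisfy $(*)$ there. Since $I$ is finitely generated, some $w\in W$ satisfies $wIu_{ij}\subset\sum_{i'<i,j'}Ru_{i'j'}$ for all $i,j$. The elements $w^iu_{ij}$ then satisfy $(*)$ in $N$. Let $N'$ be their span. $\square$

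In particular, $\mathfrak p\mapsto\mathcal L(N_{\mathfrak p})$ is upper semicontinuous. So is $\mathfrak p\mapsto\Lambda(N_{\mathfrak p})$, being an infimum of such functions.

## 3. Stable quasilength and rank functions

**Definition 3.1.** A *rank function* is a map $\lambda:\mathcal C\to[0,\infty)$ that is additive on direct sums and satisfies

$$\lambda(N'')\le\lambda(N)\le\lambda(N')+\lambda(N'')$$

for every exact sequence $N'\to N\to N''\to0$ in $\mathcal C$. We write $\mathcal P$ for the set of rank functions with $\lambda(R/I)\le1$.

Every rank function satisfies $\lambda(N)\le\mathcal L(N)\,\lambda(R/I)$. So $\mathcal P$ is convex and compact for pointwise convergence, and a rank function that vanishes on $R/I$ is zero.

The value $\Lambda(N'\oplus N'')$ can be smaller than $\Lambda(N')+\Lambda(N'')$. We therefore need a sharper form of subadditivity.

**Lemma 3.2.** *If $N'\to N\to N''\to0$ is exact in $\mathcal C$, then $\Lambda(N)\le\Lambda(N'\oplus N'')$.*

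*Proof:* Let $A$ be the image of $N'$. In $N^k$ consider the submodules $F_i=N^{i-1}\oplus A\oplus0$ for $1\le i\le k$. We have

$$F_1=A,\qquad F_{i+1}/F_i\simeq N''\oplus A,\qquad N^k/F_k\simeq N''.$$

Therefore

$$k\Lambda(N)\le\Lambda(N')+\Lambda(N'')+(k-1)\Lambda(N'\oplus N'').$$

Divide by $k$ and let $k\to\infty$. $\square$

**Theorem 3.3.** *For every $X\in\mathcal C$ we have $\Lambda(X)=\max_{\lambda\in\mathcal P}\lambda(X)$.*

*Proof:* If $\lambda\in\mathcal P$, then $g\lambda(X)\le\mathcal L(X^g)$ for all $g$. So $\lambda(X)\le\Lambda(X)$.

For the converse, let $V$ be the real vector space whose basis is the set of isomorphism classes in $\mathcal C$, and put $e=[R/I]$. Let $C\subset V$ be the convex cone generated by the following vectors:

- (a) $[N]-[N'']$, for each surjection $N\to N''$;
- (b) $[N']+[N'']-[N]$, for each exact sequence $N'\to N\to N''\to0$;
- (c) $\pm([N_1\oplus N_2]-[N_1]-[N_2])$.

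Rank functions are exactly the linear forms that are nonnegative on $C$. For every $N$, both $[N]$ and $\mathcal L(N)e-[N]$ lie in $C$. Hence

$$\varphi(v)=\inf\{c\in\mathbb R\mid ce-v\in C\}<+\infty\qquad(v\in V).$$

Let $\mathfrak m\supset I$ be a maximal ideal. The rank function $N\mapsto\dim_{R/\mathfrak m}N/\mathfrak mN$ takes the value $1$ at $e$, so it bounds $\varphi$ from below. Thus $\varphi$ is real-valued and sublinear.

The Hahn–Banach theorem gives a linear form $\lambda\le\varphi$ with $\lambda([X])=\varphi([X])$. Since $\varphi\le0$ on $-C$ and $\varphi(e)\le1$, we have $\lambda\in\mathcal P$. It remains to show that $\Lambda(X)\le c$ for every rational $c>\varphi([X])$.

The vector $ce-[X]$ is a nonnegative combination of finitely many generators of $C$. All these vectors are rational, so the coefficients can be chosen rational. Multiply by a common denominator $g$ such that $a=cg$ is also an integer.

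Take the direct sum $N_1\to N_1''$ of the surjections that occur, with their multiplicities. Likewise take the direct sum $N'\to N\to N''\to0$ of the exact sequences that occur. In the Grothendieck group of $(\mathcal C,\oplus)$ we obtain

$$a[R/I]-g[X]=[N_1]-[N_1'']+[N']+[N'']-[N].$$

So there is $Z\in\mathcal C$ such that, with $Y=N_1\oplus N'\oplus N''\oplus Z$,

$$X^g\oplus Y\simeq(R/I)^a\oplus N_1''\oplus N\oplus Z.$$

Let $U\in\mathcal C$ and add it to both sides. On the right, replacing $N_1''$ by $N_1$ does not decrease $\Lambda$. Neither does replacing $N$ by $N'\oplus N''$, by Lemma 3.2 applied after adding the other summands to both $N'$ and $N$. Hence

$$\Lambda(X^g\oplus Y\oplus U)\le\Lambda((R/I)^a\oplus Y\oplus U)\qquad\text{for all }U\in\mathcal C.$$

Using this $k$ times gives

$$gk\,\Lambda(X)\le\Lambda(X^{gk}\oplus Y)\le\Lambda((R/I)^{ak}\oplus Y)\le ak+\Lambda(Y).$$

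Letting $k\to\infty$, we get $\Lambda(X)\le a/g=c$. $\square$

For a rank function $\lambda$ and a submodule $A\subset N$, put

$$\lambda(A\mid N)=\lambda(N)-\lambda(N/A).$$

This number is nonnegative and increases with $A$.

**Lemma 3.4.** *For every homomorphism $f:N\to N_1$ in $\mathcal C$ we have $\lambda(f(A)\mid N_1)\le\lambda(A\mid N)$.*

*Proof:* The sequence $N\to N_1\oplus N/A\to N_1/f(A)\to0$ is exact, the first map being $u\mapsto(f(u),\bar u)$. Hence

$$\lambda(N_1)+\lambda(N/A)\le\lambda(N)+\lambda(N_1/f(A)).\qquad\square$$

## 4. Content and powers of the ideal

We first show that the content is determined by stable quasilengths.

**Lemma 4.1.** *If $d\ge2$, then*

$$h_{\underline x}(M)=\inf_{t\ge1}\frac{\Lambda(M/I_tM)}{t^d}.$$

*Proof:* Fix $t$ and $g$, and put $J=I_t$. For $T\ge1$ let $m=\lceil T/t\rceil$. Then $M/I_TM$ is a quotient of $N=M/I_{tm}M$.

Let $n_j$ be the number of $\beta\in\{0,\dots,m-1\}^d$ with $|\beta|=j$. Multiplication by the monomials $x^{t\beta}$ shows that $J^jN/J^{j+1}N$ is a quotient of $(M/JM)^{n_j}$. At most $dm$ of the $n_j$ are nonzero, and their sum is $m^d$. Therefore

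$$\mathcal L(M/I_TM)\le\sum_j\Big\lceil\frac{n_j}{g}\Big\rceil\mathcal L((M/JM)^g)\le\Big(\frac{m^d}{g}+dm\Big)\mathcal L((M/JM)^g).$$

Since $d\ge2$, the term $dm$ is $o(T^d)$. Let $T\to\infty$, then take the infimum over $g$:

$$\limsup_T\frac{\mathcal L(M/I_TM)}{T^d}\le\frac{\Lambda(M/I_tM)}{t^d}\le\frac{\mathcal L(M/I_tM)}{t^d}.$$

This holds for every $t$, and the lemma follows. $\square$

*Proof of 1.2:* For $d=1$ we have $I_t=I^t$. Assume $d\ge2$.

*Upper bound.* Fix $t$ and let $m=\lceil T/t\rceil$. Then $(I_t)^m\subset I^T$. The module $M/(I_t)^mM$ has a filtration by $\binom{m+d-1}{d}$ quotients of $M/I_tM$. Hence

$$\limsup_T\frac{d!\,\mathcal L(M/I^TM)}{T^d}\le\frac{\mathcal L(M/I_tM)}{t^d}.$$

The right side tends to $h_{\underline x}(M)$.

*Lower bound.* Order $\mathbb N^d$ by total degree and then lexicographically. Let $J_\alpha$ be the ideal generated by the $x^\beta$ with $\beta\ge\alpha$, and $J_\alpha^+$ the ideal generated by those with $\beta>\alpha$. Both contain $I^{|\alpha|+1}$. Fix $\lambda\in\mathcal P$ and put

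$$w(\alpha)=\lambda\big(J_\alpha M/J_\alpha^+M\ \big|\ M/J_\alpha^+M\big)=\lambda(M/J_\alpha^+M)-\lambda(M/J_\alpha M).$$

This function has three properties.

(i) We have $\lambda(M/I^TM)=\sum_{|\alpha|<T}w(\alpha)$, because the sum telescopes.

(ii) We have $w(\alpha+\gamma)\le w(\alpha)$ for $\gamma\in\mathbb N^d$. Indeed, multiplication by $x^\gamma$ defines a map $M/J_\alpha^+M\to M/J_{\alpha+\gamma}^+M$. It sends $J_\alpha M/J_\alpha^+M$ onto $J_{\alpha+\gamma}M/J_{\alpha+\gamma}^+M$, so Lemma 3.4 applies. In particular $w(\alpha)\le w(0)\le\nu$, if $M$ has $\nu$ generators.

(iii) We have $\lambda(M/I_tM)\le\sum_{\alpha\in\{0,\dots,t-1\}^d}w(\alpha)$. To see this, write $\lambda(M/I_tM)$ as the telescoping sum of the differences

$$\lambda\big(M/(J_\alpha^++I_t)M\big)-\lambda\big(M/(J_\alpha+I_t)M\big).$$

Such a difference is zero if some $\alpha_i\ge t$. It is always at most $w(\alpha)$, by Lemma 3.4 applied to reduction modulo $I_t$.

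Fix $T$. Suppose all coordinates of $\alpha$ are at least $T$. By (ii), $w(\alpha)\le w(\beta)$ for every $\beta$ with $|\beta|<T$. By (i), it follows that

$$w(\alpha)\le\lambda(M/I^TM)\Big/\binom{T+d-1}{d}.$$

At most $dTt^{d-1}$ points of $\{0,\dots,t-1\}^d$ have a coordinate smaller than $T$. So (iii) gives

$$\frac{\lambda(M/I_tM)}{t^d}\le\frac{\mathcal L(M/I^TM)}{\binom{T+d-1}{d}}+\frac{\nu dT}{t}.$$

Take the maximum over $\lambda\in\mathcal P$. By Theorem 3.3 and Lemma 4.1, the maximum of the left side is at least $h_{\underline x}(M)$. Letting $t\to\infty$, we obtain

$$\mathcal L(M/I^TM)\ge h_{\underline x}(M)\binom{T+d-1}{d}\qquad\text{for all }T\ge1.$$

Together with the upper bound, this proves the theorem. $\square$

## 5. Localization and flat descent

From now on $R$ is Noetherian. For $N\in\mathcal C$, a prime $\mathfrak p$ and $s\ge1$, write

$$N(\mathfrak p,s)=N_{\mathfrak p}/\mathfrak p^sN_{\mathfrak p}.$$

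Its filtrations over $R_{\mathfrak p}$ and over the Artinian ring $R_{\mathfrak p}/\mathfrak p^sR_{\mathfrak p}$ are the same.

**Theorem 5.1.** *For every $X\in\mathcal C$ there is a prime $\mathfrak p$ such that*

$$\Lambda(X)=\Lambda(X_{\mathfrak p})=\sup_s\Lambda(X(\mathfrak p,s)).$$

*Proof:* We may assume $X\ne0$, so that $\Lambda(X)\ge1$.

*Step 1: splitting a rank function.* Let $\lambda$ be a rank function and $a\in R$. Put

$$\lambda_a(N)=\lim_s\lambda(N/a^sN),\qquad\lambda^a(N)=\lambda(N)-\lambda_a(N)=\lim_s\lambda(a^sN\mid N).$$

The function $\lambda_a$ is a rank function, because tensor products are right exact. We claim that $\lambda^a$ is one too. It is nonnegative and additive, and by Lemma 3.4 it does not increase under surjections.

Let $N'\xrightarrow{f}N\to N''\to0$ be exact, and put $\tilde N=N/f(a^sN')$. Multiplication by $a^s$ induces a map $N''\to\tilde N$, which sends $a^sN''$ onto $a^{2s}\tilde N$. By Lemma 3.4,

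$$
\begin{aligned}
\lambda(a^{2s}N\mid N)&\le\lambda(a^{2s}N+f(a^sN')\mid N)\\
&=\lambda(f(a^sN')\mid N)+\lambda(a^{2s}\tilde N\mid\tilde N)\\
&\le\lambda(a^sN'\mid N')+\lambda(a^sN''\mid N'').
\end{aligned}
$$

Letting $s\to\infty$ proves the claim.

*Step 2: an extreme rank function is concentrated at one prime.* By Theorem 3.3 and the Krein–Milman theorem, some extreme point $\lambda$ of $\mathcal P$ satisfies $\lambda(X)=\Lambda(X)$. Necessarily $\lambda(R/I)=1$.

Let $a\in R$. Since $\lambda=\lambda_a+\lambda^a$, extremality gives $\lambda_a=c\lambda$ for some $c\in[0,1]$. Now $\lambda_a$ and $\lambda$ agree on modules killed by a power of $a$. So exactly one of the following holds:

- (A) $\lambda_a=\lambda$;
- (B) $\lambda$ vanishes on every module killed by a power of $a$.

Let $\mathfrak p$ be the ideal generated by the elements of type (A). It is generated by finitely many of them, say $a_1,\dots,a_r$. Applying (A) successively, we can make $\lambda(N/(a_1^{s_1},\dots,a_r^{s_r})N)$ arbitrarily close to $\lambda(N)$. Hence

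$$\lambda(N)=\lim_s\lambda(N/\mathfrak p^sN)\qquad(N\in\mathcal C).$$

It follows that $\mathfrak p\ne R$ and that every element of $\mathfrak p$ has type (A). The elements of type (B) are closed under products, by subadditivity. So $\mathfrak p$ is prime.

*Step 3.* Fix $s$ and $g$, and let $N=(X/\mathfrak p^sX)^g$. Lemma 2.1 gives $N'\subset N$ such that $\mathcal L(N')\le\mathcal L(N_{\mathfrak p})$ and $N/N'$ is killed by an element outside $\mathfrak p$. By (B), $\lambda(N/N')=0$. Hence

$$g\,\lambda(X/\mathfrak p^sX)\le\lambda(N')\le\mathcal L(X(\mathfrak p,s)^g).$$

Therefore $\Lambda(X)=\lambda(X)\le\sup_s\Lambda(X(\mathfrak p,s))$. Base change gives the opposite inequalities $\Lambda(X(\mathfrak p,s))\le\Lambda(X_{\mathfrak p})\le\Lambda(X)$. $\square$

This reduces flat descent to Artinian rings. Since the residue field extensions are arbitrary, we need two lemmas.

**Lemma 5.2.** *Every finite subset of an Artinian local ring $A$ lies in an Artinian local subring $A_0$, essentially of finite type over $\mathbb Z$, over which $A$ is flat.*

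*Proof:* By Cohen's theorem, $A$ is a module-finite algebra over a ring $C$ that is either a field or a Cohen ring modulo $p^n$.

It suffices to prove the lemma for $C$. Indeed, choose a presentation of the $C$-algebra $A$ that includes monic equations for the generators. This presentation and the given subset are defined over some subring $C_0\subset C$ as in the lemma. Then $A=A_0\otimes_{C_0}C$ with $A_0$ finite over $C_0$. The map $A_0\to A$ is faithfully flat, hence injective, and $A_0$ is local because $A$ is.

The case where $C$ is a field is clear. Otherwise let $k=C/pC$, lift a $p$-basis of $k$ to elements $b_i\in C$, and put $Q=p^{n-1}$. Since $k=k^Q[\bar b_i]$, every element of $C$ is a finite sum of terms $p^jb^\gamma y^Q$ with $y\in C$. Write the given elements in this way. Let $k_0\subset k$ be the field generated by the residues of the finitely many $b_i$ and $y$ that occur.

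These $\bar b_i$ are $p$-independent in $k_0$. So they extend to a separating transcendence basis of $k_0$ over $\mathbb F_p$. Lift this basis to $C$, keeping the lifts $b_i$. We get a local map $(\mathbb Z/p^n)[X_1,\dots,X_r]_{(p)}\to C$. By Hensel's lemma it extends to the finite étale local algebra $C_0$ with residue field $k_0$.

Both $C_0$ and $C$ are flat over $\mathbb Z/p^n$, and $C_0\to C$ is a field extension modulo $p$. So this map is flat, hence injective. Finally, $y^Q$ depends only on $y$ modulo $p$. Thus $C_0$ contains all the terms above. $\square$

**Lemma 5.3.** *Let $A\to A'$ be a flat local map of Artinian local rings, $I\subset A$ an ideal, and $N$ a finitely generated $A$-module killed by a power of $I$. If $A'\otimes_AN$ has a $(g,n)$-filtration over $A'$, then for some $r\ge1$ the module $N^r$ has a $(gr,n)$-filtration over $A$.*

*Proof:* The filtration is described by finitely many elements and relations. So $T\otimes_AN$ has a $(g,n)$-filtration for some finitely generated $A$-subalgebra $T\subset A'$.

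It suffices to map $T$ to an $A$-algebra $E$ that is free of finite rank $r\ge1$. Indeed, $E\otimes_AN\simeq N^r$ is then filtered by $n$ quotients of $(E/IE)^g\simeq(A/I)^{gr}$.

By Lemma 5.2, $T=A\otimes_{A_0}T_0$ with $A_0$ as in that lemma and $T_0$ of finite type over $A_0$. Applying the lemma to $A'$, we find a subring $A_0'\subset A'$ of the same kind through which $T_0\to A'$ factors. The ring $A'$ is flat over $A_0$ and faithfully flat over $A_0'$. So $A_0'$ is flat over $A_0$.

Now $A_0'$ is a localization of a $T_0$-algebra $U$ of finite type. By openness of the flat locus, we may take $U$ flat over $A_0$. The closed fibre of $U$ is nonzero, so it is Cohen–Macaulay at some closed point.

Localize $U$ at such a point and divide by lifts of a system of parameters of the fibre. The resulting ring $E_0$ is flat over $A_0$ by the local flatness criterion. It is Artinian with finite residue extension, so it is finite free over $A_0$. Take $E=A\otimes_{A_0}E_0$. $\square$

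Let $R\to R'$ be a faithfully flat map of Noetherian rings and $\mathfrak p$ a prime of $R$. Choose a prime $\mathfrak P$ minimal over $\mathfrak pR'$. It lies over $\mathfrak p$, and for every $s$ the map

$$R_{\mathfrak p}/\mathfrak p^sR_{\mathfrak p}\longrightarrow R'_{\mathfrak P}/\mathfrak p^sR'_{\mathfrak P}\tag{$**$}$$

is a flat local map of Artinian local rings.

**Corollary 5.4.** *For such a map $R\to R'$ and every $X\in\mathcal C$, we have $\Lambda(R'\otimes_RX)=\Lambda(X)$.*

*Proof:* Let $n=\mathcal L(R'\otimes_RX^k)$. Apply Lemma 5.3 to $(**)$ and the module $X(\mathfrak p,s)^k$. This gives $\mathcal L(X(\mathfrak p,s)^{kr})\le rn$ for some $r$. So $\Lambda(X(\mathfrak p,s))\le n/k$ for all $\mathfrak p$ and $s$.

By Theorem 5.1, $\Lambda(X)\le n/k$. Taking the infimum over $k$ gives $\Lambda(X)\le\Lambda(R'\otimes_RX)$. The reverse inequality holds for any base change. $\square$

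*Proof of 1.3:* Part 2 follows from Lemma 4.1 and Corollary 5.4.

For part 1, define on $V(I)$ the upper semicontinuous functions

$$f_t(\mathfrak p)=\Lambda(M_{\mathfrak p}/I_tM_{\mathfrak p})/t^d.$$

We have $f_{tm}\le f_t$, since $M/I_{tm}M$ is filtered by $m^d$ quotients of $M/I_tM$. So the closed sets

$$Z_t=\{\mathfrak p\in V(I)\mid f_{t!}(\mathfrak p)\ge h_{\underline x}(M)\}$$

form a decreasing sequence. They are nonempty by Theorem 5.1 and Lemma 4.1. Their intersection therefore contains a maximal ideal $\mathfrak m$.

Lemma 4.1 over $R_{\mathfrak m}$ gives $h_{\underline x}(M_{\mathfrak m})=\inf_tf_t(\mathfrak m)\ge h_{\underline x}(M)$. The reverse inequality again holds by base change. $\square$

## 6. Size in prime characteristic

For the size we need a variant of $\Lambda$ that can be iterated. For $X\in\mathcal C$, let $\mathcal B(X)$ be the least $n$ such that $X^g$ has a $(g,n)$-filtration for some $g\ge1$. If $g$ works, so does every multiple of $g$. Clearly $\mathcal B(X)\le\mathcal L(X)$.

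**Lemma 6.1.** *Let $R\to R'$ be a faithfully flat map of Noetherian rings, with $\dim R<\infty$. Then*

$$\mathcal B(X)\le(\dim R+1)\,\mathcal B(R'\otimes_RX)\qquad(X\in\mathcal C).$$

*Proof:* Put $n=\mathcal B(R'\otimes_RX)$. Lemma 5.3, applied to $(**)$, shows that $\mathcal B(X(\mathfrak p,s))\le n$ for all $\mathfrak p$ and $s$.

We prove the following by induction on $\delta\ge-1$.

> If $N$ is a quotient of some $X^g$ and $\dim N\le\delta$, then for some $k$ the module $N^k$ has a $(gk,(\delta+1)n)$-filtration.

For $\delta=-1$ we have $N=0$. In general, let $\mathfrak p_1,\dots,\mathfrak p_r$ be the minimal primes of the support of $N$. Each $N_{\mathfrak p_i}$ has finite length, so it is a quotient of $X(\mathfrak p_i,s)^g$ for large $s$. Hence there is a single $k$ such that every $N_{\mathfrak p_i}^k$ has a $(gk,n)$-filtration.

Let $W$ be the complement of $\bigcup_i\mathfrak p_i$. The ring $W^{-1}(R/\operatorname{Ann}N)$ is the product of its localizations at the $\mathfrak p_i$. So $W^{-1}N^k$ has a $(gk,n)$-filtration.

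Lemma 2.1 gives $N'\subset N^k$ with a $(gk,n)$-filtration and $\dim(N^k/N')\le\delta-1$. The module $N^k/N'$ is a quotient of $X^{gk}$. By induction, $(N^k/N')^{k'}$ has a $(gkk',\delta n)$-filtration for some $k'$. Joining this to the filtration of $(N')^{k'}$ completes the induction.

The lemma is the case $N=X$, $g=1$. $\square$

Suppose now that $R$ has characteristic $p>0$. For $q=p^e$, let $I^{[q]}=I_q$ be the Frobenius power of $I$, and put $b_R(q)=\mathcal B(R/I^{[q]})$.

**Theorem 6.2.** *With $q$ running through the powers of $p$,*

$$\operatorname{size}(I)=\inf_{q>1}\frac{\log b_R(q)}{\log q}=\lim_{q\to\infty}\frac{\log b_R(q)}{\log q}.$$

*Proof:* Fix $q>1$ and put $n=b_R(q)$. Choose $g$ such that $(R/I^{[q]})^g$ has a $(g,n)$-filtration.

Let $Q$ be a power of $p$. Base change along $a\mapsto a^Q$ shows that $(R/I^{[qQ]})^g$ is filtered by $n$ quotients of $(R/I^{[Q]})^g$. This uses only $(*)$, so Frobenius need not be flat. By induction on $e$, the module $(R/I^{[q^e]})^g$ has a $(g,n^e)$-filtration, with the same $g$ for all $e$.

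If $t\le q^e$, then $I^{[q^e]}\subset I^t$, and so $\mathcal L(R/I^t)\le gn^e$. Taking $e=\lceil\log t/\log q\rceil$ gives

$$\operatorname{size}(I)\le\frac{\log n}{\log q}.$$

Conversely, $I^{dq}\subset I^{[q]}$, so $b_R(q)\le\mathcal L(R/I^{dq})$. Hence

$$\limsup_q\frac{\log b_R(q)}{\log q}\le\operatorname{size}(I).\qquad\square$$

*Proof of 1.4:* Recall that the size does not increase under base change.

1) Let $\mathfrak p\supset I$ and $\alpha>\operatorname{size}(IR_{\mathfrak p})$. By Theorem 6.2, $b_{R_{\mathfrak p}}(q)<q^\alpha$ for some $q>1$. By Lemma 2.1, $b_{R_f}(q)<q^\alpha$ for some $f\notin\mathfrak p$. Applying Theorem 6.2 to $R_f$ gives $\operatorname{size}(IR_f)<\alpha$. This proves upper semicontinuity.

The function therefore has a maximum $\sigma$ on the quasi-compact space $V(I)$. It is attained on a nonempty closed set, hence at a maximal ideal. Clearly $\sigma\le\operatorname{size}(I)$.

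Let $\alpha>\sigma$. Cover $V(I)$ by finitely many open sets $D(f_i)$ with $\operatorname{size}(IR_{f_i})<\alpha$. For each $t$, Lemma 2.1 gives submodules $N_i\subset R/I^t$ with $\mathcal L(N_i)=O(t^\alpha)$, such that $(R/I^t)/N_i$ is killed by a power of $f_i$. The quotient of $R/I^t$ by $\sum_iN_i$ has empty support, so it is zero. Thus $\mathcal L(R/I^t)=O(t^\alpha)$, and $\operatorname{size}(I)\le\sigma$.

2) Choose a maximal ideal $\mathfrak m$ with $\operatorname{size}(IR_{\mathfrak m})=\operatorname{size}(I)$, and put $R'_{\mathfrak m}=R'\otimes_RR_{\mathfrak m}$. By Lemma 6.1,

$$b_{R_{\mathfrak m}}(q)\le(\dim R_{\mathfrak m}+1)\,b_{R'_{\mathfrak m}}(q)\qquad\text{for all }q.$$

The constant disappears in the limit of Theorem 6.2. Therefore

$$\operatorname{size}(I)=\operatorname{size}(IR_{\mathfrak m})\le\operatorname{size}(IR'_{\mathfrak m})\le\operatorname{size}(IR')\le\operatorname{size}(I).\qquad\square$$

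For finite extensions, neither flatness nor Frobenius is needed.

**Lemma 6.3.** *Let $R\subset S$ be a module-finite extension of Noetherian rings, of any characteristic. Then $\operatorname{size}(IS)=\operatorname{size}(I)$.*

*Proof:* We use Gruson's theorem ([V], Th. 4.1): if $E$ is a finitely generated faithful $R$-module, then every $R$-module has a finite filtration whose factors are quotients of direct sums of copies of $E$.

Take $E=S$. Since $R$ is Noetherian, it is filtered by finitely many quotients of $S$, say $r$ of them. So $R/I^t$ is filtered by $r$ quotients of $S/I^tS$. If $S$ has $\nu$ generators over $R$, then

$$\mathcal L_{IS}(S/I^tS)\le\mathcal L_I(R/I^t)\le r\nu\,\mathcal L_{IS}(S/I^tS).\qquad\square$$

**Corollary 6.4.** *Let $R$ be Noetherian of prime characteristic. There is a map $R\to S$, with $S$ a complete normal local domain with algebraically closed residue field, such that $IS\ne S$ and $\operatorname{size}(IS)=\operatorname{size}(I)$.*

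*Proof:* Localize as in 1.4 (1). Pass to a flat local extension that is complete with algebraically closed residue field, using 1.4 (2). Divide by the nilradical, which does not change the size ([J], Th. 3.14). The normalization is then a finite extension, so Lemma 6.3 applies. It is a finite product of complete normal local domains, and 1.4 (1) selects one factor. $\square$

**Remark 6.5.** Lemma 6.1 holds in every characteristic. The proof of Theorem 1.4 uses prime characteristic only through Theorem 6.2, where Frobenius turns one filtration into filtrations at all larger scales. We have no substitute for this step in equal characteristic zero or in mixed characteristic. For the content, Lemma 4.1 plays that role.
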